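\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\D}{\mathrm D(\mu\|\gamma)}
\newcommand{\W}{\mathcal W_2}
\newcommand{\Cp}{\mathrm{C_p}}
\newcommand{\dT}{\delta_{\mathrm{Tal}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Stability of Talagrand's Gaussian inequality\\ via Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mikulincer's dimension-free improvement of
Talagrand's transport-entropy inequality for centered measures with a finite
Poincar\'e constant $C$. Apart from classical facts about the
Ornstein--Uhlenbeck semigroup, it consists of one lemma, which rests on
Bessel's inequality, and one application of Fubini's theorem. It uses no
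stochastic calculus, no Bochner formula and no differential inequality. The
argument also improves the stability constant from order $\ln(C)/C$ to order
$1/\sqrt C$, and a few more lines give its optimal value.
\end{abstract}

\section{Introduction}
Let $\gamma$ be the standard Gaussian measure on $\RR^d$, and let $\mu$ be a
probability measure with a finite second moment. Talagrand
\cite{Tal} proved that
\begin{equation}\label{eq:tal}
\W^2(\mu,\gamma)\le 2\D .
\end{equation}
The two sides are the quadratic transport cost and twice the relative entropy,
$$\W^2(\mu,\gamma)=\inf_{X\sim\mu,\,Y\sim\gamma}\EE|X-Y|^2,\qquad
\D=\int\ln\Big(\frac{d\mu}{d\gamma}\Big)\,d\mu .$$
Translates of $\gamma$ turn \eqref{eq:tal} into an equality. The stability
problem therefore asks for lower bounds, over centered $\mu$, on the deficit
$$\dT(\mu):=2\D-\W^2(\mu,\gamma).$$

Bounds in terms of $L_1$ transport distances were obtained by Fathi, Indrei and
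Ledoux \cite{FIL} and by Cordero-Erausquin \cite{CE}; see \cite{KP} for more
recent work and references. Mikulincer \cite{Mik} showed that the deficit does
not control the relative entropy in general, but that it does so, with no
dependence on $d$, when $\mu$ satisfies a Poincar\'e inequality. The purpose of
this note is to simplify the proof of the latter result, which is the main
theorem of \cite{Mik}.

\subsection*{Results}
Write $\Cp(\mu)$ for the least constant $C$ such that
$$\mathrm{Var}_\mu(g)\le C\int|\nabla g|^2d\mu$$
for all smooth $g$. When it is finite, so is the second moment of $\mu$. The
statement to be proved is the following.

\begin{theorem}[{\cite[Theorem 1]{Mik}}]\label{thm:mik}
If $\mu$ is a centered probability measure on $\RR^d$ and $C=\Cp(\mu)<\infty$, then
$$\dT(\mu)\ge\min\Big(\frac14,\,h(C)\Big)\D,\qquad
h(C):=\frac{(C+1)\big(2-2C+(C+1)\ln C\big)}{(C-1)^3}.$$
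\end{theorem}

Here $h(1)=\frac13$, by continuity. Our argument leads to a constant which is
both simpler and larger.

\begin{theorem}\label{thm:main}
Let $\mu$ be a centered probability measure on $\RR^d$, and let $\sigma\ge1$
satisfy $\Cp(\mu)\le\sigma^2$. Then
$$\dT(\mu)\ge\frac{2}{1+\sigma}\,\D .$$
\end{theorem}

The order $1/\sigma$ is the correct one. In fact, the best constant can be
computed. This supplement plays no part in the proofs of the first two theorems.

\begin{theorem}\label{thm:sharp}
Let $\mu$ be a centered probability measure on $\RR^d$, and let $\sigma>0$
satisfy $\Cp(\mu)\le\sigma^2$. Then
$$\dT(\mu)\ge\frac{4(\sigma-1-\ln\sigma)}{\sigma^2-1-2\ln\sigma}\,\D ,$$
where the fraction is read as $1$ at $\sigma=1$. The constant is optimal for
every $\sigma$ and $d$.
\end{theorem}

The proof in \cite{Mik} constructs the F\"ollmer process and uses Girsanov's
theorem, martingale representation and It\^o's formula to estimate the deficit.
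It then solves a differential inequality for the drift and chooses between two
lower bounds, according to the size of the drift at time $\frac12$. We instead
compare the $L_1$ and $L_2$ norms of a single function of time, the square root
of the Fisher information along the Ornstein--Uhlenbeck flow.

This framework is due to Otto and Villani \cite{OV}. Ledoux, Nourdin and Peccati
\cite{LNP} already used faster decay of the Fisher information within it, to
refine \eqref{eq:tal} in terms of the Stein discrepancy. The closest earlier work
is \cite{FIL}. The inequality in Lemma \ref{lem:decay} below appears there, as a
step towards an improved log-Sobolev inequality, and is obtained by
differentiating the Fisher information with the $\Gamma_2$ formula and
integrating a differential inequality. We prove it directly at a fixed time.
Our intermediate estimate \eqref{eq:corr} is the maximal correlation bound of
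Klartag and Ordentlich \cite[Theorem 1.1]{KO}, which we also prove in full.
Viewing the score as a projection goes back to Stam \cite{Sta}, and Johnson and
Barron \cite{JB} combined this idea with a Poincar\'e inequality. What we add is
the resulting short route to Theorem \ref{thm:mik}, together with the constants
of Theorems \ref{thm:main} and \ref{thm:sharp}, which we have not seen stated
before.

\subsection*{Organization}
Section \ref{sec:OU} recalls the facts we need about the Ornstein--Uhlenbeck flow
and proves the lemma. The three theorems are deduced in Section \ref{sec:stab}.

\section{The Ornstein--Uhlenbeck flow}\label{sec:OU}
If $\D=\infty$ then $\dT(\mu)=\infty$ and there is nothing to prove. From now on,
$\mu=f\gamma$ is centered, with finite second moment and finite relative entropy.
Take independent $X\sim\mu$ and $G\sim\gamma$, and set
$$X_t=e^{-t}X+\sqrt{1-e^{-2t}}\,G,\qquad
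P_tg(x)=\EE\,g\big(e^{-t}x+\sqrt{1-e^{-2t}}\,G\big).$$
The semigroup $P_t$ is symmetric with respect to $\gamma$, and
$\nabla P_tg=e^{-t}P_t\nabla g$ for smooth $g$ with $g,\nabla g\in L_1(\gamma)$.
The law $\mu_t$ of $X_t$ has density $f_t=P_tf$ relative to $\gamma$, and
$\int P_tg\,d\mu_s=\int g\,d\mu_{s+t}$. For $t>0$ the function $f_t$ is smooth
and positive, and we define
$$v_t=\nabla\ln f_t,\qquad j(t)=\|v_t\|_{L_2(\mu_t)} .$$
Thus $j(t)^2$ is the Fisher information of $\mu_t$ relative to $\gamma$.
Differentiating the Gaussian kernel gives
$v_t(X_t)=\EE[e^tX-X_t\,|\,X_t]/(e^{2t}-1)$. In particular,
\begin{equation}\label{eq:centered}
j(t)<\infty,\qquad \nabla f_t\in L_1(\gamma),\qquad \int v_t\,d\mu_t=0 .
\end{equation}

We quote two classical facts, de Bruijn's identity
\cite[Proposition 5.2.2]{BGL} and the length bound of Otto and Villani
\cite[Lemma 2]{OV}:
\begin{equation}\label{eq:classical}
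\D=\int_0^\infty j(t)^2\,dt,\qquad\qquad \W(\mu,\gamma)\le\int_0^\infty j(t)\,dt .
\end{equation}
They express that $\mu_t$ travels from $\mu$ to $\gamma$ with velocity field
$-v_t$, while losing entropy at rate $j(t)^2$. Both hold for every probability
measure with finite second moment and finite relative entropy
\cite[Theorem 8.3.1 and Section 11.2]{AGS}. Neither involves a Poincar\'e
inequality, which enters through the next lemma.

\begin{lemma}\label{lem:decay}
Let $s,t,\sigma>0$ and suppose that $\Cp(\mu_s)\le\sigma^2$. Then
$$j(s+t)\le\frac{\sigma e^{-t}}{\sqrt{\sigma^2+e^{2t}-1}}\;j(s).$$
\end{lemma}

\begin{proof}
Let $g$ be bounded and measurable. The random variables $1,G_1,\dots,G_d$ are
orthonormal. By differentiation of the Gaussian kernel, the coefficients of
$g(e^{-t}x+\sqrt{1-e^{-2t}}\,G)$ along them are $P_tg(x)$ and
$\sqrt{e^{2t}-1}\,\partial_iP_tg(x)$. So Bessel's inequality reads
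$$P_t(g^2)\ge(P_tg)^2+(e^{2t}-1)|\nabla P_tg|^2 .$$
If $g$ has mean zero under $\mu_{s+t}$, then $P_tg$ has mean zero under $\mu_s$.
Integrating against $\mu_s$ and using the Poincar\'e inequality, we get
\begin{equation}\label{eq:corr}
\|g\|_{L_2(\mu_{s+t})}^2\ge\Big(1+\frac{e^{2t}-1}{\sigma^2}\Big)\|P_tg\|_{L_2(\mu_s)}^2 .
\end{equation}
Since $P_t:L_2(\mu_{s+t})\to L_2(\mu_s)$ is a contraction, \eqref{eq:corr}
extends by density to every $g\in L_2(\mu_{s+t})$ of mean zero. By
\eqref{eq:centered}, this includes the coordinates of $v_{s+t}$.

Now $\nabla f_{s+t}=e^{-t}P_t\nabla f_s$ and $\nabla f_s=f_sv_s$. The symmetry of
$P_t$, Cauchy--Schwarz and \eqref{eq:corr} give
$$j(s+t)^2=\int\langle\nabla f_{s+t},v_{s+t}\rangle\,d\gamma
=e^{-t}\int\langle v_s,P_tv_{s+t}\rangle\,d\mu_s
\le\frac{\sigma e^{-t}}{\sqrt{\sigma^2+e^{2t}-1}}\;j(s)\,j(s+t).$$
The use of symmetry is legitimate because
$\int|v_s|\,P_t|v_{s+t}|\,d\mu_s\le j(s)j(s+t)<\infty$. Dividing by $j(s+t)$,
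when it is not zero, proves the lemma.
\end{proof}

\section{Stability of the transport-entropy inequality}\label{sec:stab}

\subsection{The dimension-free bound}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By tensorization, $\Cp(\mu\otimes\gamma)=\max(\Cp(\mu),1)\le\sigma^2$. Each
$\mu_s$ is the image of $\mu\otimes\gamma$ under a $1$-Lipschitz linear map, so
$\Cp(\mu_s)\le\sigma^2$ as well. Integrate Lemma \ref{lem:decay} over $t$, with
the substitution $x=e^{-t}$:
$$\int_s^\infty j(t)\,dt\le j(s)\int_0^1\frac{\sigma x\,dx}{\sqrt{1+(\sigma^2-1)x^2}}
=\frac{\sigma}{1+\sigma}\,j(s).$$
Hence, by \eqref{eq:classical} and Fubini's theorem,
$$\W^2(\mu,\gamma)\le\Big(\int_0^\infty j(t)\,dt\Big)^2
=2\int_0^\infty j(s)\int_s^\infty j(t)\,dt\,ds\le\frac{2\sigma}{1+\sigma}\,\D .$$
Subtracting from $2\D$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mik}]
Apply Theorem \ref{thm:main} with $\sigma=\max(1,\sqrt C)$. Only the constants
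remain to be compared. For $\sigma\le7$ we have $\frac2{1+\sigma}\ge\frac14$. For
$\sigma>7$ we have $C=\sigma^2$, and the elementary bounds $\ln C\le C-1$ and
$\ln C\le(C-1)/\sigma$ give, in turn,
\[
h(C)\le\frac{(C+1)\ln C}{(C-1)^2}
\le\frac{\sigma^2+1}{\sigma(\sigma-1)}\cdot\frac1{1+\sigma}\le\frac2{1+\sigma}.
\qedhere
\]
\end{proof}

\subsection{The optimal constant}
To reach the best constant, we keep track of how $\Cp(\mu_s)$ changes with $s$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The Poincar\'e constant is $2$-homogeneous under dilations and subadditive under
convolution \cite{BU}. Therefore
$$\Cp(\mu_s)\le\sigma_s^2:=1+(\sigma^2-1)e^{-2s}.$$
Put $w(t)=e^{-2t}/\sigma_t$. This function is decreasing, since
$w(t)^{-2}=e^{2t}(\sigma^2+e^{2t}-1)$. Moreover,
$\sigma_s^2+e^{2t}-1=e^{2t}\sigma_{s+t}^2$, so Lemma \ref{lem:decay}, applied with
$\sigma_s$, says that $r=j/w$ is non-increasing on $(0,\infty)$.

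Use Cauchy--Schwarz for the finite measure $w\,dt$, and then Chebyshev's integral
inequality for the same measure and the non-increasing functions $r^2$ and $w$.
With all integrals taken over $(0,\infty)$, this gives
$$\Big(\int j\Big)^2\le\int w\cdot\int r^2w
\le\frac{\big(\int w\big)^2}{\int w^2}\int r^2w^2
=\frac{\big(\int w\big)^2}{\int w^2}\int j^2 .$$
A direct computation shows that
$$\int w=\frac1{1+\sigma},\qquad
\int w^2=\frac12\int_0^1\frac{y\,dy}{1+(\sigma^2-1)y}
=\frac{\sigma^2-1-2\ln\sigma}{2(\sigma^2-1)^2},$$
the last value being $\frac14$ at $\sigma=1$. By \eqref{eq:classical},
$$\W^2(\mu,\gamma)\le\frac{2(\sigma-1)^2}{\sigma^2-1-2\ln\sigma}\,\D ,$$
which is equivalent to the stated bound.

For optimality, take $\mu=N(0,\sigma^2\mathrm I_d)$. Then $\Cp(\mu)=\sigma^2$,
$\W^2(\mu,\gamma)=d(\sigma-1)^2$ and $\D=\frac d2(\sigma^2-1-2\ln\sigma)$, so
equality holds. This settles the case $\sigma\ne1$. For $\sigma=1$, use the same
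measures with variance increasing to $1$.
\end{proof}

\end{document}
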